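\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\sca}[1]{\langle #1 \rangle}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of the functional Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the functional Santal\'o inequality for two Borel functions, one of
which is centered, by means of one explicit coupling. The two densities are
sampled coordinate by coordinate from the same Gaussian vector, in opposite
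orders. The only tools are Fubini's theorem and the inequality
$t\geq 1+\log t$.
\end{abstract}

\section{Introduction}

The space $\R^n$ carries its usual scalar product $\sca{\cdot,\cdot}$ and norm
$\abs{\cdot}$, with unit ball $D$. The polar of a set $S$ is
$S^\circ=\{y : \sca{x,y}\leq 1 \text{ for all } x\in S\}$. A non-negative Borel
function $f$ is said to have a barycenter when $0<\int f<\infty$ and
$\int\abs{x}f(x)\,dx<\infty$, and we then write
$\bary(f)=\int xf(x)\,dx\big/\int f$. According to the Blaschke-Santal\'o
inequality, $D$ maximizes $\vol(K)\vol(K^\circ)$ among convex bodies $K$ with
centroid $0$. Our subject is its functional counterpart, in the form
established by Lehec~\cite{lehec-direct}.

\begin{theorem}[Lehec]
\label{santalo}
Suppose that the Borel functions $f,g\colon\R^n\to[0,\infty)$ satisfy
\begin{equation}
\label{duality}
f(x)g(y)\leq\e^{-\sca{x,y}}\qquad\text{for all } x,y\in\R^n,
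\end{equation}
and that one of them has barycenter $0$. Then
\[
\int_{\R^n}f\,\int_{\R^n}g\leq(2\pi)^n .
\]
\end{theorem}

The even case is due to Ball~\cite{ball}, and the case where the centered
function is log-concave to Artstein-Avidan, Klartag and Milman~\cite{akm}. Both
were deduced from the inequality for convex bodies. The proof
in~\cite{lehec-direct} rests on the Pr\'ekopa-Leindler inequality and on an
induction that alternates between Theorem~\ref{santalo} and
Theorem~\ref{hyperplane} below, with a new origin and a new basis at each step.
Other proofs use Yao-Yao partitions~\cite{lehec-partitions} or, for even
functions, the heat flow~\cite{nt,cgnt}.

The closest argument to ours is the stochastic one of Courtade, Fathi and
Mikulincer~\cite{cfm}, simplified by Lehec~\cite{lehec-stochastic}. They drive
one function by a Brownian motion and the other by its time reversal, so that
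the independence of past and future removes a cross term. We borrow this idea
of reversal. Our observation is that the index of the coordinates can play the
role of time. The Brownian motion, Borell's variational formula and its optimal
drift are then replaced by the triangular maps of Knothe and
Rosenblatt~\cite{knothe,rosenblatt}, and what remains is a short computation on
the line. The proof is self-contained: it uses no Pr\'ekopa-Leindler inequality,
stochastic calculus, symmetrization or choice of a Santal\'o point.

As in~\cite{lehec-direct}, the geometric inequality follows, in Lutwak's
version for star-shaped sets~\cite{lutwak}.

\begin{corollary}
If $S\subset\R^n$ is compact, star-shaped about $0$, of positive volume and
with centroid $0$, then $\vol(S)\vol(S^\circ)\leq\vol(D)^2$.
\end{corollary}

\begin{proof}
For $A=S$, $S^\circ$ or $D$, put $N_A(x)=\inf\{r>0: x\in rA\}$ and
\[
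f_A(x)=\e^{-N_A(x)^2/2}=\int_0^\infty\ind_{rA}(x)\,r\e^{-r^2/2}\,dr .
\]
By Fubini, $\bary(f_S)=0$ and $\int f_A=c\vol(A)$, where the case $A=D$ shows
that $c=(2\pi)^{n/2}/\vol(D)$. If $x\in rS$ and $y\in sS^\circ$ then
$\sca{x,y}\leq rs\leq(r^2+s^2)/2$, so Theorem~\ref{santalo} applies to $f_S$
and $f_{S^\circ}$.
\end{proof}

\section{Main results}

Call a function \emph{admissible} if it is non-negative, Borel, bounded and
compactly supported, with positive integral. We shall prove the following
variant of Theorem~\ref{santalo}, in which nothing is centered.

\begin{theorem}
\label{main}
If $f$ and $g$ are admissible functions on $\R^n$ satisfying~\eqref{duality},
then
\[
\int_{\R^n}f\,\int_{\R^n}g\leq(2\pi)^n\,\e^{-\sca{\bary(f),\bary(g)}} .
\]
\end{theorem}

Theorem~\ref{santalo} follows by truncation. We may suppose that $\bary(f)=0$
and $\int g>0$. For large $k$ and $l$, Theorem~\ref{main} applies to
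$\min(f,k)\ind_{kD}$ and $\min(g,l)\ind_{lD}$. Let $k\to\infty$ with $l$ fixed.
By dominated convergence the barycenter of the first function tends to $0$, so
$\int f\int_{lD}\min(g,l)\leq(2\pi)^n$. Now let $l\to\infty$.

The other result of~\cite{lehec-direct}, a functional analogue of a theorem of
Meyer and Pajor~\cite{meyer-pajor}, can in turn be read off
Theorem~\ref{santalo} by a reflection. It is not needed in the rest of the
note.

\begin{theorem}[Lehec]
\label{hyperplane}
Let $f$ have a barycenter, let $H_+$ and $H_-$ be the two sides of an affine
hyperplane $H$, and suppose that $\lambda=\int_{H_+}f\big/\int f$ lies in
$(0,1)$. There is a point $z\in H$ such that
\[
\int_{\R^n}f\,\int_{\R^n}g\leq\frac{(2\pi)^n}{4\lambda(1-\lambda)}
\]
whenever $g$ is non-negative, Borel, and the pair $f(z+\cdot),\,g$
satisfies~\eqref{duality}.
\end{theorem}

\begin{proof}
Following~\cite{lehec-direct}, let $z$ be the point where $H$ meets the segment
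joining the barycenters $b_\pm$ of $f\ind_{H_\pm}$, and translate so that
$z=0$. For an invertible linear map $A$, replacing $f,g$ by
$f\circ A,\ g\circ(A^{-1})^t$ affects neither~\eqref{duality} nor
$\int f\int g$. We may therefore assume that $H_\pm=\{\pm x_n>0\}$ and that
$b_+$ and $b_-$ lie on the last coordinate axis. For either sign, the functions
\[
f(x_1,\dots,x_{n-1},\pm\abs{x_n})\qquad\text{and}\qquad
g(y_1,\dots,y_{n-1},\pm\abs{y_n})
\]
satisfy~\eqref{duality}, because $\abs{x_ny_n}\geq x_ny_n$, and the first one
has barycenter $0$. Theorem~\ref{santalo} gives
$4\int_{H_\pm}f\int_{H_\pm}g\leq(2\pi)^n$. Divide these two inequalities by
$4\lambda$ and $4(1-\lambda)$ respectively, and add them.
\end{proof}

The proof of Theorem~\ref{main} needs one lemma. Let $\varphi$ and $\Phi$ be
the density and the distribution function of a standard Gaussian variable $Z$.
For an admissible probability density $p$ on $\R$, set
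\[
T_p(s)=\min\Bigl\{x\in\R:\int_{-\infty}^xp\geq\Phi(s)\Bigr\}.
\]
This map is bounded and non-decreasing, and $T_p(s)\leq x$ if and only if
$\Phi(s)\leq\int_{-\infty}^xp$. Hence $T_p(Z)$ has density $p$.

The lemma is a form of Fathi's symmetrized Talagrand inequality~\cite{fathi} in
dimension one, a case for which Tsuji~\cite{tsuji} gave a direct proof. We
obtain it from the computation behind Hoeffding's covariance
formula~\cite{hoeffding}; see~\cite{bgh} for Gaussian covariance
representations of this kind.

\begin{lemma}
\label{line}
Let $p,q$ be admissible probability densities on $\R$, and let $X=T_p(Z)$ and
$Y=T_q(Z)$. Then
\[
\E\bigl[\log p(X)+\log q(Y)+XY\bigr]\geq\E X\,\E Y-\log(2\pi).
\]
\end{lemma}

\begin{proof}
The functions $\alpha=\varphi/(p\circ T_p)$ and $\beta=\varphi/(q\circ T_q)$
are positive and finite almost everywhere. Since $p\log p$ and $q\log q$ are
integrable, so are $\log\alpha(Z)$ and $\log\beta(Z)$. For $s<t$,
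\[
\int_s^t\alpha=\E\,\frac{\ind_{\{s<Z<t\}}}{p(X)}
\leq\E\,\frac{\ind_{\{T_p(s)\leq X\leq T_p(t)\}}}{p(X)}\leq T_p(t)-T_p(s),
\]
and likewise for $\beta$ and $T_q$. So, if $Z'$ is an independent copy of $Z$,
\begin{align*}
\cov(X,Y)
&=\E\Bigl[\ind_{\{Z<Z'\}}\bigl(T_p(Z')-T_p(Z)\bigr)\bigl(T_q(Z')-T_q(Z)\bigr)\Bigr]\\
&\geq\iint\alpha(s)\beta(t)\,k(s,t)\,ds\,dt,
\end{align*}
where $k(s,t)=\Prob(Z<s<Z',\ Z<t<Z')$. As
$\E[Z'\ind_{\{Z'>s\}}]=-\E[Z\ind_{\{Z<s\}}]=\varphi(s)$, we have
\[
\int_\R k(s,t)\,dt=\E\bigl[(Z'-Z)\ind_{\{Z<s<Z'\}}\bigr]
=\varphi(s)\Phi(s)+\varphi(s)\bigl(1-\Phi(s)\bigr)=\varphi(s).
\]
Thus the symmetric function $k$ is a probability density with both marginals
equal to $\varphi$. Integrating $\alpha(s)\beta(t)\geq1+\log\alpha(s)+\log\beta(t)$
against it, we find
\[
\cov(X,Y)\geq1+2\,\E\log\varphi(Z)-\E\log p(X)-\E\log q(Y).
\]
Finally, $1+2\,\E\log\varphi(Z)=-\log(2\pi)$.
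\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $Z_1,\dots,Z_n$ be independent standard Gaussian variables. We first sample
$f$, from the first coordinate to the last. Let $f_i(x_1,\dots,x_i)$ be the
integral of $f$ over the remaining variables, so that $f_0=\int f$ and $f_n=f$.
For $i=1,\dots,n$ in turn, set
\[
p_i=\frac{f_i(X_1,\dots,X_{i-1},\,\cdot\,)}{f_{i-1}(X_1,\dots,X_{i-1})},
\qquad X_i=T_{p_i}(Z_i).
\]
At each step $(X_1,\dots,X_i)$ has density $f_i/f_0$, so the next denominator
is almost surely positive and $p_{i+1}$ is an admissible probability density.
Each $\log f_i(X_1,\dots,X_i)$ is integrable, since $f_i$ is admissible, and
hence so is each $\log p_i(X_i)$.

We sample $g$ in the same way and from the same variables, but from the last
coordinate to the first. That is, for $i=n,\dots,1$ we set $Y_i=T_{q_i}(Z_i)$,
where $q_i$ is the conditional density, under $g/\int g$, of the $i$-th
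coordinate given that the later ones equal $Y_{i+1},\dots,Y_n$. The vectors $X$
and $Y$ have densities $f/\int f$ and $g/\int g$, and almost surely
\begin{equation}
\label{product}
\prod_{i=1}^np_i(X_i)=\frac{f(X)}{\int f},\qquad
\prod_{i=1}^nq_i(Y_i)=\frac{g(Y)}{\int g}.
\end{equation}

The point of the construction is that \emph{$p_i$ depends only on
$Z_1,\dots,Z_{i-1}$, while $q_i$ depends only on $Z_{i+1},\dots,Z_n$.}
Let $\E_i$ denote integration in $Z_i$ alone. This leaves $p_i$ and $q_i$
fixed, so Lemma~\ref{line} gives
\[
\E_i\bigl[\log p_i(X_i)+\log q_i(Y_i)+X_iY_i\bigr]
\geq\E_iX_i\;\E_iY_i-\log(2\pi).
\]
Here $\E_iX_i$ and $\E_iY_i$ are the means of $p_i$ and $q_i$. They are
therefore independent, and their product has expectation $\E X_i\,\E Y_i$.
Taking expectations, summing over $i$ and using~\eqref{product}, we obtain
\[
\E\log\bigl(f(X)\,g(Y)\,\e^{\sca{X,Y}}\bigr)-\log\Bigl(\int f\int g\Bigr)
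\geq\sca{\bary(f),\bary(g)}-n\log(2\pi).
\]
The first term is non-positive by~\eqref{duality}, and the theorem follows.
\qed

\end{document}
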